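\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}
\newcommand{\cone}{\widehat\Gamma}

\begin{document}
\title{\bf\Large The structure of dense $3$-graphs without the generalized triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ren and Wang proved that for $n\ge5000$, an $n$-vertex $3$-graph with no copy of $F_5=\{abc,abd,cde\}$ and minimum degree above $4n^2/45$ is $3$-partite. We extend their theorem to every density at which the number of parts is bounded. For $n\ge1600$, minimum degree above $\frac2{25}n^2+\frac35n^{3/2}$ forces a homomorphism to one fixed $4$-partite $3$-graph on $12$ vertices, the cone over the fourth Andr\'asfai graph. With any constant smaller than $2/25$, the number of parts can be arbitrarily large. The optimal constants for the cones over the first four Andr\'asfai graphs are $4/45$, $1/12$, $8/99$ and $2/25$. For cancellative $3$-graphs these four bounds hold for all $n$, with no error term.

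\medskip
\noindent\textbf{Keywords:} generalized triangle, cancellative hypergraph, minimum degree, Andr\'asfai graph, chromatic threshold
\end{abstract}

\section{Introduction}

A \textbf{$3$-graph} $\HH$ is a family of triples, called edges, from a finite set $V(\HH)$. Graphs and $3$-graphs are treated as sets of edges, and $\delta(\HH)$ is the least number of edges through a vertex. We call $\HH$ \textbf{$k$-partite} if its vertices can be split into $k$ parts so that no edge meets a part twice. It is \textbf{$\mathcal G$-colorable} if some map $V(\HH)\to V(\mathcal G)$ sends edges to edges; the same term is used for graphs. The \textbf{generalized triangle} is $F_5=\{abc,abd,cde\}$. A $3$-graph is \textbf{cancellative} if it contains neither $F_5$ nor $K_4^{3-}=\{abc,abd,acd\}$.

Triangle-free graphs of large minimum degree are well understood. By the theorem of Andr\'asfai--Erd\H os--S\'os~\cite{AES74}, they are bipartite when the minimum degree exceeds $2n/5$. H\"aggkvist~\cite{H82} showed that they are $C_5$-colorable above $3n/8$. Work of Jin~\cite{Jin93}, Chen--Jin--Koh~\cite{CJK97} and Brandt--Thomass\'e~\cite{BT} describes them all the way down to $n/3$. Below that density, a construction of Hajnal (see~\cite{ES73}) has unbounded chromatic number.

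For $3$-graphs, the Tur\'an problem was solved by Bollob\'as~\cite{Bol74} in the cancellative case and by Frankl--F\"uredi~\cite{FF83} for $F_5$ and large $n$. Stability theorems followed in~\cite{KM04,LMR23}. Liu--Ren--Wang~\cite{LRW24} then found the first sharp degree condition: for $n\ge5000$, an $F_5$-free $3$-graph with $\delta(\HH)>4n^2/45$ is $3$-partite. They proved a positive codegree version in~\cite{LRW24b}, and in~\cite{LRW24} they asked for analogues of the other results on triangle-free graphs. We know of no earlier structure theorem below $4n^2/45$.

The \textbf{Andr\'asfai graph} $\Gamma_d$ has vertex set $\mathbb Z_{3d-1}$, with $i$ adjacent to $i+1,i+4,\dots,i+3d-2$. It is triangle-free, $d$-regular and $3$-partite, has independence number $d$, and is a subgraph of $\Gamma_{d+1}$. Its \textbf{cone} $\cone_d$ is the $3$-graph obtained by adding one common new vertex to all its edges. Thus $\cone_1$ is a single edge and $\cone_2$ is the $3$-uniform $5$-wheel. Put
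\[
\theta_1=\frac4{45},\qquad\theta_2=\frac1{12},\qquad\theta_3=\frac8{99},\qquad\theta_4=\frac2{25}.
\]

\begin{theorem}\label{T:F5}
Let $n\ge1600$, and let $\HH$ be an $n$-vertex $F_5$-free $3$-graph with
\[
\delta(\HH)>\frac2{25}n^2+\frac35n^{3/2}.
\]
Then $\HH$ is $\cone_4$-colorable, and hence $4$-partite. If in addition $\delta(\HH)>\theta_dn^2$ for some $d\in[3]$, then $\HH$ is $\cone_d$-colorable.
\end{theorem}

For $n\ge4557$ the displayed bound is less than $4n^2/45$, so the case $d=1$ contains the theorem of Liu--Ren--Wang. For cancellative $3$-graphs we need neither the error term nor a bound on $n$.

\begin{theorem}\label{T:canc}
Let $d\in[4]$. Every $n$-vertex cancellative $3$-graph with $\delta(\HH)>\theta_dn^2$ is $\cone_d$-colorable.
\end{theorem}

\noindent\textbf{Remark.} All four constants are best possible. For $d\in[3]$, blow up $\cone_{d+1}$, giving the new vertex $n/3$ copies and sharing the rest equally. The result is cancellative and has minimum degree $\frac29\cdot\frac{d+1}{3d+2}n^2=\theta_dn^2$. It is not $\cone_d$-colorable, since all links in $\cone_d$ are $\Gamma_d$-colorable and $\Gamma_{d+1}$ is not.

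For $\theta_4$ we use Hajnal's graph. Take the Kneser graph on the $m$-subsets of $[2m+k]$, which has chromatic number $k+2$ by~\cite{Lov78}. Add sets $B_1,\dots,B_{2m+k}$ of size $2t$ and a set $C$ of size $(2m+k)t$. Join $B_i$ to $C$ and to every $m$-set containing $i$. This graph is triangle-free. Make it the link of each of $2(2m+k)t$ new vertices. For $t\gg m\gg k$ we get a cancellative $3$-graph with minimum degree $(2/25-o(1))n^2$ that is not $(k+1)$-partite.

\medskip
So the minimum degree density that forces an $F_5$-free $3$-graph to be $k$-partite is now known for every $k\ge3$: it is $4/45$ for $k=3$, and $2/25$ for all $k\ge4$.

Section~\ref{S:pre} collects the tools. Section~\ref{S:main} deduces both theorems from three propositions, which are proved in Sections~\ref{S:K4}--\ref{S:F5}. Section~\ref{S:end} contains some consequences and a problem.

\section{Preliminaries}\label{S:pre}

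\subsection{Graphs}

We write $N_G(v)$ and $d_G(v)$ for the neighborhood and degree of $v$, and $G[S]$ and $G[S,T]$ for induced and induced bipartite subgraphs. The \textbf{Gr\"otzsch graph} $\Upsilon$ consists of a cycle $a_1\dots a_5$, vertices $b_i$ joined to $a_{i-1}$ and $a_{i+1}$, and a center joined to all the $b_i$.

\begin{theorem}[{\cite{CJK97}; see also~\cite[Theorem~1.3]{LPR24}}]\label{T:CJK}
A maximal triangle-free graph on $n$ vertices with minimum degree greater than $n/3$ either contains $\Upsilon$ or is a blowup of some $\Gamma_k$.
\end{theorem}

\begin{theorem}[\cite{GL11}]\label{T:GL}
A $K_4$-free graph on $n$ vertices with minimum degree greater than $3n/5$ has an independent set whose deletion leaves a triangle-free graph.
\end{theorem}

\begin{lemma}\label{L:edges}
Let $F$ be a triangle-free graph on $y$ vertices, and let $0\le c\le\delta(F)$.
\begin{enumerate}[label=(\roman*)]
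\item If $F$ is not bipartite, then $5c\le2y$ and $|F|\le c^2+(y-2c)^2$.
\item If $F$ contains $\Upsilon$, then $29c\le10y$ and $2|F|\le cy+(y-2c)(10y-29c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $F$ is maximal triangle-free, so it contains $C_5$. Put $\Gamma=C_5$ and $k=2$, and give each vertex $i$ of $\Gamma$ weight $\omega_i=1$. In (ii) put $\Gamma=\Upsilon$ and $k=10$, and use H\"aggkvist's weights~\cite{H82}: $3$ on each $a_i$, $2$ on each $b_i$, and $4$ on the center. In both cases the total weight is $3k-1$, independent sets have weight at most $k$, and those of weight $k$ are neighborhoods.

Let $\xi(v)=d_F(v)-c$, so that $0\le\xi(v)\le y-2c$. Choose a homomorphism $\phi\colon\Gamma\to F$ maximizing $E=\sum_i\omega_i\xi(\phi(i))$. Let $U_i$ be the set of vertices $v$ with $\phi^{-1}(N_F(v))=N_\Gamma(i)$, and let $Z$ consist of the vertices in no $U_i$. Counting $\sum_i\omega_id_F(\phi(i))$ in two ways gives
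\[
0\le E+|Z|\le ky-(3k-1)c.
\]
Any $v\in U_i$ can replace $\phi(i)$, so $\xi(v)\le\xi(\phi(i))$. Some edge of $\Gamma$ avoids $N_\Gamma(i)$, and $U_i$ misses the disjoint neighborhoods of the images of its ends. Thus $|U_i|\le y-2c$, and
\[
2|F|-cy=\sum_v\xi(v)\le(y-2c)(E+|Z|)\le(y-2c)\bigl(ky-(3k-1)c\bigr).
\]
This proves both parts.
\end{proof}

\subsection{Hypergraphs}

The \textbf{shadow} $\partial\HH$ is the graph of pairs covered by edges of $\HH$. The \textbf{link} of $v$ is the graph $L_\HH(v)=\{xy:vxy\in\HH\}$. We put $N_\HH(xy)=\{v:vxy\in\HH\}$, and call its size the \textbf{codegree} of $xy$.

Let $G\supseteq\partial\HH$ be a graph on $V=V(\HH)$, and let $n=|V|$. We call $(\HH,G)$ \textbf{admissible} if every set $N_\HH(xy)$ is independent in $G$, and \textbf{dense} if moreover $\delta(\HH)>2n^2/25$. Thus $\HH$ is cancellative exactly when $(\HH,\partial\HH)$ is admissible. Blowing up vertices in both $\HH$ and $G$ preserves admissibility, and a uniform blowup preserves density.

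\medskip
\noindent\textbf{Units.} In Fact~\ref{F:basic} and Sections~\ref{S:K4} and~\ref{S:cone}, each vertex has size $5/n$ and each pair has size $(5/n)^2$. Sizes of sets and degrees are measured in these units. For a dense pair we then have
\[
|V|=5\qquad\text{and}\qquad|L_\HH(v)|>2\quad\text{for all }v\in V.
\]
After a uniform blowup we may assume that $5\mid n$. Lemma~\ref{L:edges} and the bounds of Mantel and Tur\'an are homogeneous, so they remain valid. We write $M(v)=V\setminus N_G(v)$, and $[S]$ for the set of vertices with no $G$-neighbor in $S$. A \textbf{class} is a maximal independent set of $G$ of size greater than $1$.

\begin{fact}\label{F:basic}
Let $(\HH,G)$ be dense.
\begin{enumerate}[label=(\roman*)]
\item Adjacent vertices have disjoint links, and the union of any two links is triangle-free. In particular, $\delta(G)>2\sqrt2$.
\item $|M(u)\cap M(v)|<1$ for every $uv\in G$.
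\item Let $S$ be independent with $|S|>1$. Then $[S]$ is the unique class containing $S$, and $|S\cap M(v)|<1$ for every $v\notin[S]$.
\end{enumerate}
\end{fact}

\begin{proof}
By admissibility, adjacent vertices have disjoint links, and no link contains two edges of a triangle of $G$. With Mantel's theorem this gives (i). For $uv\in G$, the triangle-free graph $L_\HH(u)\cup L_\HH(v)$ has size greater than $4$. Hence $|N_G(u)\cup N_G(v)|>4$, which is (ii). Part (iii) follows from (ii).
\end{proof}

\section{Proofs of Theorems~\ref{T:F5} and~\ref{T:canc}}\label{S:main}

Both theorems rest on the following three propositions. The first excludes $K_4$ from the shadow.

\begin{proposition}\label{P:K4}
Let $(\HH,G)$ be a dense pair on $n$ vertices. Then $G$ is $K_4$-free. If $G$ has more than $8n^2/25$ edges, then it is $3$-partite.
\end{proposition}

The second gives the conclusion of Theorem~\ref{T:GL}, although $G$ may have vertices of degree well below $3n/5$.

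\begin{proposition}\label{P:cone}
If $(\HH,G)$ is dense, then $G$ has an independent set $I$ such that $G-I$ is triangle-free.
\end{proposition}

The third reduces the $F_5$-free case to the cancellative one.

\begin{proposition}\label{P:F5}
For $n\ge1600$, every $n$-vertex $F_5$-free $3$-graph with $\delta(\HH)>\frac2{25}n^2+\frac35n^{3/2}$ is cancellative.
\end{proposition}

Theorem~\ref{T:F5} is the combination of Proposition~\ref{P:F5} and Theorem~\ref{T:canc}.

\begin{proof}[Proof of Theorem~\ref{T:canc}]
Apply Proposition~\ref{P:cone} to $(\HH,\partial\HH)$, and extend $\partial\HH-I$ to a maximal triangle-free graph $F$. Put $x=|I|$, $y=n-x$ and $c=\delta(F)$. Each edge of $\HH$ consists of a vertex of $I$ and an edge of $F$, so
\begin{equation}\label{E:min}
\delta(\HH)\le\min\{xc,|F|\}.
\end{equation}
It suffices to show that $F$ is $\Gamma_d$-colorable. Suppose it is not. Then $F$ is not bipartite.

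We first show that $c>y/3$. Otherwise $xy>6n^2/25$, so $x>2n/5$. The number $c_0=2n^2/(25x)$ is then less than both $c$ and $n/5$, and $0\le y-2c_0=n-x-4n^2/(25x)\le n/5$. Lemma~\ref{L:edges}(i) with $c_0$ gives $|F|<2n^2/25$, contrary to~\eqref{E:min}.

Write $y=(3-\lambda)c$ with $\lambda>0$, and put
\[
q_k(\lambda)=2-k\lambda+\binom k2\lambda^2.
\]
We claim that
\begin{equation}\label{E:qk}
\lambda\le1/k\quad\text{and}\quad|F|\le q_k(\lambda)c^2\qquad\text{for some }k\in\{d+1,\dots,5\}.
\end{equation}
If $F$ contains $\Upsilon$, then Lemma~\ref{L:edges}(ii) gives $\lambda\le1/10$ and $|F|\le(2-6\lambda+5\lambda^2)c^2\le q_5(\lambda)c^2$. Otherwise, by Theorem~\ref{T:CJK}, $F$ is a blowup of $\Gamma_k$ for some $k>d$. Let its $i$-th part have $y_i$ vertices, each of degree $z_i\ge c$. Then $\sum_i(z_i-c)=ky-(3k-1)c=(1-k\lambda)c$, so $\lambda\le1/k$. As observed in~\cite[Section~5]{LRW24}, each vertex of $\Gamma_k$ other than $i$ has exactly one neighbor in $\{i-1,i,i+1\}$, while $i$ has two. Hence $y_i=z_{i-1}+z_i+z_{i+1}-y\le(1-(k-1)\lambda)c$, and
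\[
2|F|=cy+\sum_iy_i(z_i-c)\le cy+\bigl(1-(k-1)\lambda\bigr)(1-k\lambda)c^2=2q_k(\lambda)c^2.
\]
If $k>5$ we may replace $k$ by $5$, because $q_{j+1}-q_j=\lambda(j\lambda-1)\le0$ for $j<k$. This proves~\eqref{E:qk}.

Let $p=3-\lambda$ and $q=q_k(\lambda)\le2$. By~\eqref{E:min} and~\eqref{E:qk}, $\delta(\HH)\le\min\{y(n-y)/p,\ qy^2/p^2\}$. The two terms agree at $y=pn/(p+q)\ge n/2$, so
\[
\frac{\delta(\HH)}{n^2}\le f_k(\lambda):=\frac{q_k(\lambda)}{(3-\lambda+q_k(\lambda))^2}.
\]
We have $f_k(0)=2/25$, and $f_k'$ has the sign of the polynomial in the following table.
\[
\begin{array}{c|c|c}
k&q_k'(3-\lambda-q_k)+2q_k&f_k(1/k)\\\hline
2&2-4\lambda+6\lambda^2-2\lambda^3&4/45\\
3&1-6\lambda+27\lambda^2-18\lambda^3&1/12\\
4&-8\lambda(1-9\lambda+9\lambda^2)&8/99\\
5&-1-10\lambda+150\lambda^2-200\lambda^3&5/63
\end{array}
\]
On $(0,1/k]$ the first two polynomials are positive, and the last two change sign once, from negative to positive. So $f_k$ is largest at an endpoint of $[0,1/k]$. As $5/63<2/25$, we obtain $\delta(\HH)\le\theta_{k-1}n^2\le\theta_dn^2$, a contradiction.
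\end{proof}

\section{Proof of Proposition~\ref{P:K4}}\label{S:K4}

Fix a dense pair $(\HH,G)$. A \textbf{frame} is a triple of disjoint independent sets $A,B,C$ of $G$, of sizes $1+\alpha,1+\beta,1+\gamma$ with $\alpha,\beta,\gamma>0$, such that the non-edges between different sets have total size less than $\min\{\alpha\beta,\beta\gamma,\gamma\alpha\}$. We show that a $K_4$ produces a frame, and that a frame makes $G$ $3$-partite.

\begin{lemma}\label{L:frame}
Suppose that $G'\subseteq G$ has size $|G'|>8$, and that $N_{G'}(x)\cap N_{G'}(y)$ is independent in $G$ for every $xy\in G'$. Then $G$ has a frame.
\end{lemma}

\begin{proof}
Note that $G'$ is $K_4$-free. After a blowup we may assume that $|G'|>8+\varepsilon$, where $\varepsilon=5/n$ is the size of a vertex. Let $g(s)=(s+1)^2/4-1$, so that $g(5)=8$ and $g(3)=3$.

Start with $U=V$. While $s=|U|>3$ and $G'[U]$ has a vertex of degree at most $(s+1)/2$, delete that vertex. There are at most $2/\varepsilon$ steps, and each loses edges of size at most $g(s)-g(s-\varepsilon)+\varepsilon^2/4$. So $|G'[U]|>g(s)$ throughout, and by Tur\'an's theorem we stop with $s>3$. Put $h=(s+1)/2\le3$. Then
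\[
\delta(G'[U])>h\ge3s/5,
\]
and every independent set of $G'[U]$ has size less than $s-h=h-1$.

By Theorem~\ref{T:GL}, $G'[U]$ has an independent set $A$ such that $F=G'[U\setminus A]$ is triangle-free. Write $a=|A|=h-1-t$ with $t>0$. Then $|U\setminus A|=h+t$, $\delta(F)>1+t$, and
\begin{equation}\label{E:rest}
|F|>g(s)-a(s-a)=h-1+t+t^2.
\end{equation}
If $F$ were not bipartite, Lemma~\ref{L:edges}(i) would give $3t\le2h-5$ and
\[
|F|\le(1+t)^2+(h-2-t)^2=h-1+t+t^2+(h-2)(h-3)+t(t+5-2h).
\]
The last two terms are non-positive, contradicting~\eqref{E:rest}. So $F$ is bipartite, say with parts $B,C$ of sizes $b,c$.

Each of $a,b,c$ exceeds $s-2(h-1)=1$. The common neighborhood in $G'[U]$ of two vertices of $A$ has size greater than $2h-(s-a)=a+1>2$, so it contains an edge of $G'$. By hypothesis, the two vertices are non-adjacent in $G$. Thus $A$, and likewise $B$ and $C$, is independent in $G$. Finally, the non-edges between these sets have size less than
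\[
bc+a(s-a)-g(s)=(b-1)(c-1)-t^2.
\]
The left side is symmetric in $a,b,c$, so the same calculation bounds it by the other two products.
\end{proof}

\begin{lemma}\label{L:tri}
If $G$ has a frame, then $G$ is $3$-partite.
\end{lemma}

\begin{proof}
Let $A,B,C$ be a frame whose non-edges have size $m$. By Fact~\ref{F:basic}(iii), it suffices to show that $V=[A]\cup[B]\cup[C]$. Suppose that $u$ lies in none of these classes. Then $M(u)$ meets each of $A,B,C$ in size less than $1$. We may assume that the intersection with $C$ is the largest, and write its size as $1-\eta$ with $\eta>0$. We will find a neighbor $z$ of $u$ with $|L_\HH(u)|+|L_\HH(z)|\le4$, which is impossible.

The set $C\cap N_G(u)$ has size $\gamma+\eta$. Let $Z$ be a subset of size $\eta$ formed by its vertices with the fewest non-neighbors in $A\cup B$. Choose $z\in Z$ for which $K=N_\HH(uz)$ is largest, and put $k=|K|$ and $W=N_G(u)\cap N_G(z)$.

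\begin{claim}\label{C:robust}
If $|X\cap A|\le\eta$ and $|X\cap B|\le\eta$, then $W\setminus X$ is not independent in $G$.
\end{claim}

\begin{proof}
Let $s=|A\cap M(z)|$ and $t=|B\cap M(z)|$, and let $m'$ be the size of the set of non-edges between $A$ and $B$. By the choice of $Z$, we have $m\ge m'+\gamma(s+t)$. In particular, $s<\alpha$ and $t<\beta$. The expression $(\alpha-s)(\beta-t)+\gamma(s+t)$ is affine in each of $s$ and $t$, and exceeds $m$ at the four corners of $[0,\alpha]\times[0,\beta]$. Hence $m'<(\alpha-s)(\beta-t)$. But $W\setminus X$ meets $A$ and $B$ in sizes at least $\alpha-s$ and $\beta-t$.
\end{proof}

Let $Y=V\setminus\bigl(Z\cup(C\cap M(u))\bigr)$, so that $|Y|=4$ and $K\subseteq W\subseteq Y$. Let $J$ be the triangle-free graph induced by $L_\HH(u)\cup L_\HH(z)$ on $Y$. The link of $z$ avoids $C$, so the choice of $z$ gives
\begin{equation}\label{E:J}
|L_\HH(u)|+|L_\HH(z)|\le|J|+\eta k.
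\end{equation}
The graph $J$ has two further properties.
\begin{enumerate}[label=(\alph*)]
\item No edge of $J$ joins $p\in K$ to $q\in W$. Indeed, if $pq\in L_\HH(u)$, then $N_\HH(up)$ contains the adjacent vertices $z$ and $q$. The case $pq\in L_\HH(z)$ is symmetric.
\item If $v\in Y\setminus W$, then $N_J(v)$ is independent in $G$, because one of $N_\HH(uv)$ and $N_\HH(zv)$ is empty.
\end{enumerate}

We now follow the inductive proof of Mantel's theorem. Take a maximal matching in $J[W]$, covering a set of size $2\nu$, and a maximal matching in $J[Y\setminus W]$. Delete the matched pairs one at a time. If the current vertex set has size $r$, a deletion removes edges of size at most the resulting decrease in $r^2/4$. By (a), the first matching saves a further $k\nu$ in total.

Let $W_0\subseteq W$ and $Y_0\subseteq Y\setminus W$ be the sets that remain. Both are independent in $J$. Let $\omega$ be the independence number of $G[W_0]$, and put $\tau=|W_0|-\omega$. Since $K\subseteq W_0$, we have $\omega\ge k$. By (b), the remaining edges have size at most
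\[
\omega|Y_0|=\omega(|Y_0|+\tau)-\omega\tau\le\tfrac14\bigl(|W_0|+|Y_0|\bigr)^2-k\tau.
\]
Therefore $|J|\le4-k(\nu+\tau)$.

The set $W$ becomes independent in $G$ when we remove the first matching and a set of size $\tau$. As $A$ and $B$ are independent, this removes size at most $\nu+\tau$ from each of them. So $\nu+\tau>\eta$ by Claim~\ref{C:robust}, and the right side of~\eqref{E:J} is at most $4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:K4}]
As in~\cite[Section~4]{LRW24}, we consider the links of the vertices of a clique. If $G$ has clique number $r$, then Fact~\ref{F:basic}(i) and Tur\'an's theorem give $2r<|G|\le\frac{25}2(1-1/r)$. Hence $r\le4$.

Suppose that $u_1,\dots,u_4$ form a clique, and let $G'=\bigcup_iL_\HH(u_i)$, so that $|G'|>8$. Suppose that $xy\in G'$ and that $p,q\in N_{G'}(x)\cap N_{G'}(y)$ are adjacent in $G$. Two of the five edges $xy,xp,xq,yp,yq$ lie in the same link $L_\HH(u_i)$. They are disjoint, since no link contains two edges of a triangle of $G$. Then $u_i,x,y,p,q$ form a $K_5$, which is impossible. So Lemmas~\ref{L:frame} and~\ref{L:tri} apply and show that $G$ is $3$-partite, a contradiction.

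Thus $G$ is $K_4$-free. If $|G|>8$, the same two lemmas apply with $G'=G$.
\end{proof}

\section{Proof of Proposition~\ref{P:cone}}\label{S:cone}

By Proposition~\ref{P:K4}, we may assume that $G$ is maximal $K_4$-free and that $\HH$ consists of all its triangles; this pair is still dense. Any two non-adjacent vertices then have an edge in their common neighborhood. In this section $d(v)=d_G(v)$, and $N(v_1\dots v_j)$ is the common neighborhood of $v_1,\dots,v_j$ in $G$. Call $v$ \textbf{low} if $d(v)\le3$, and \textbf{high} otherwise.

\subsection{Low vertices}

\begin{lemma}\label{L:low}
The neighborhood of a low vertex induces a complete bipartite graph whose two sides are classes. Moreover, any two non-adjacent vertices lie in a common class, and $|N(uv)|>1$ for every $uv\in G$.
\end{lemma}

\begin{proof}
Let $v$ be low. Since $|G[N(v)]|>2\ge d(v)-1$, there is a minimal set $U\subseteq N(v)$ with $|U|\ge2$ and $|G[U]|>|U|-1$. Mantel's theorem gives $|U|>2$, and then minimality gives $\delta(G[U])>1$. As $1+(|U|-2)^2\le|U|-1$, Lemma~\ref{L:edges}(i) shows that $G[U]$ is bipartite. Its parts $A_0,B_0$ have size greater than $1$, and the non-edges between them have size less than $(|A_0|-1)(|B_0|-1)$.

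By Fact~\ref{F:basic}(iii), a vertex with neighbors in both parts forms a triangle with an edge of $G[U]$. Hence $N(v)\subseteq A\cup B$, where $A=[A_0]$ and $B=[B_0]$. The maximality of $G$ gives $N(v)=A\cup B$. The two classes are disjoint, since a common vertex would have degree at most $5-d(v)<2\sqrt2$. We call them the sides of $v$.

Next let $w,w'$ be non-adjacent, and take an edge $pq$ in $N(ww')$. If $p$ and $q$ are high, then $N(pq)$ is an independent set of size greater than $1$ containing $w$ and $w'$. If, say, $p$ is low, then $w$ and $w'$ lie in the side of $p$ that does not contain $q$. In both cases they lie in a common class.

Suppose that some low vertex has sides that are not completely joined. Choose such a vertex $v$ of least degree, say $d(v)=3-s$, with sides $A,B$ of sizes $a,b$. Let $w\in A$ and $w'\in B$ be any non-adjacent pair. If $w$ were low with completely joined sides, then $N(vw)$ would be a class properly contained in $B$. So $d(w)\ge d(v)$, that is, $|M(w)|\le2+s$. Let $D$ be a class containing $w$ and $w'$. Since $A\cup D\subseteq M(w)$, we have $|A\setminus D|<1+s$. This and the symmetric argument give
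\[
|A\cap M(w')|>a-1-s\qquad\text{and}\qquad|B\cap M(w)|>b-1-s.
\]
Both bounds are positive, because $a-1,b-1<1$ and $(a-1)(b-1)=ab-2+s>s$. They hold for every non-adjacent pair, so the non-edges between $A$ and $B$ have size greater than
\[
(a-1-s)(b-1-s)=ab-2+2s^2.
\]
This contradicts $|G[A,B]|>2$.

Finally, let $uv\in G$. If one end is low, then $N(uv)$ is a class. If both are high, then $|N(uv)|\ge d(u)+d(v)-5>1$.
\end{proof}

So each edge $uv$ determines a class $[N(uv)]$, which we call its \textbf{color}.

\subsection{Wheels}

\begin{lemma}\label{L:wheel}
Let $v_0v_1v_2v_3v_4$ be a cycle in the neighborhood of a vertex $h$. Then its five edges have the same color.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:low}, a vertex with a non-bipartite neighborhood is high. In particular $h$ is high, so $x=|M(h)|<2$.

\begin{claim}\label{C:two}
The lemma holds if $|N(v_4v_0v_1)|>1$ and $|N(v_1v_2v_3v_4)|>1$.
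\end{claim}

\begin{proof}
If the union of these two sets is independent, then its class is the color of all five edges. Otherwise there are adjacent vertices $w\in N(v_4v_0v_1)$ and $h'\in N(v_1v_2v_3v_4)$. The neighborhoods of $h'$, $v_1$ and $v_4$ contain the $5$-cycles $wv_1v_2v_3v_4$, $hv_0wh'v_2$ and $hv_0wh'v_3$, respectively. So these vertices are high.

As $G$ is $K_4$-free, a vertex adjacent to $v_1$, $v_4$ and at least one of $h,h'$ lies in $M(v_2)\cap M(v_3)$. Likewise, a vertex adjacent to $h$, $h'$ and at least one of $v_1,v_4$ lies in $M(v_0)\cap M(w)$. A vertex adjacent to all four lies in both sets. By Fact~\ref{F:basic}(ii),
\[
12<d(h)+d(h')+d(v_1)+d(v_4)\le10+|M(v_2)\cap M(v_3)|+|M(v_0)\cap M(w)|<12,
\]
a contradiction.
\end{proof}

Put $c_i=|N(hv_i)|>1$. Since $G[N(h)]$ is triangle-free, $\sum_ic_i\le2(5-x)$. If $v_i$ is high, then $|M(h)\cap M(v_i)|<x+c_i-3$. So if $S$ indexes a set of $j\ge1$ high vertices of the cycle, their common neighborhood has size greater than
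\begin{equation}\label{E:high}
x-\sum_{i\in S}(x+c_i-3)\ \ge\ 3j-10-(j-3)x+\sum_{i\notin S}c_i.
\end{equation}
The right side exceeds $1$ for $j=3$ and for $j=4$. On the other hand, Lemma~\ref{L:low} shows that
\begin{equation}\label{E:low}
\text{if $v_i$ is low, then $N(v_{i-1}v_i)=N(v_iv_{i+1})$, and this set is a class.}
\end{equation}

\medskip\noindent\textbf{Case 1.} At most one $v_i$ is low.

We may assume that $v_1,\dots,v_4$ are high. Then~\eqref{E:high} gives $|N(v_1v_2v_3v_4)|>1$, and one of~\eqref{E:high} and~\eqref{E:low} gives $|N(v_4v_0v_1)|>1$. So Claim~\ref{C:two} applies.

\medskip\noindent\textbf{Case 2.} Two consecutive vertices, say $v_2$ and $v_3$, are low.

By~\eqref{E:low}, $N(v_1v_2)=N(v_2v_3)=N(v_3v_4)$ is a class. If $v_1$ or $v_4$ is low, this class lies in $N(v_4v_0v_1)$. Otherwise $|N(v_4v_0v_1)|>1$ as in Case 1. Again Claim~\ref{C:two} applies.

\medskip\noindent\textbf{Case 3.} Exactly two vertices are low, and they are not consecutive.

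Say they are $v_1$ and $v_4$. Consider the classes
\[
C=N(v_0v_1v_2),\qquad C'=N(v_3v_4v_0),\qquad C''=[N(v_2v_3)].
\]
We have $d(v_1)=|C|+c_1$ and $d(v_4)=|C'|+c_4$. By~\eqref{E:high}, $|C''|\ge|N(v_0v_2v_3)|>c_1+c_4-1>1$. Hence
\[
|C|+|C'|+|C''|>d(v_1)+d(v_4)-1>4\sqrt2-1>9/2.
\]
All three classes contain $h$, so they lie in $M(h)$. Two distinct classes meet in size at most $1$, so the sizes of two distinct classes in $M(h)$ add up to at most $x+1<3$. Therefore two of $C,C',C''$ coincide. If $C=C'$, this class is the color of all five edges. If $C''=C$, then $N(v_0v_2v_3)\subseteq N(v_0v_1v_2v_3)$, and Claim~\ref{C:two} applies with $v_4$ in place of $v_0$. The case $C''=C'$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cone}]
If $G$ is complete multipartite, it has at most three parts and we are done. Otherwise there are an edge $pq$ and a third vertex $u$ adjacent to neither end. Following Brandt~\cite{Bra03}, take edges $p_1q_1$ in $N(up)$ and $p_2q_2$ in $N(uq)$.

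We first find a vertex $h\in N(upq)$. If one of $p_1,q_1,p_2,q_2$ is low, say $p_1$, then $N(p_1u)=N(p_1p)$ is a class. It does not contain $q$, so it contains a neighbor $h$ of $q$. If all four are high, then the degrees of $u,p,q,p_1,q_1,p_2,q_2$ add up to more than $12+6\sqrt2>20$. So some vertex $h$ is adjacent to five entries of this list. As $G$ is $K_4$-free, $h$ has at most two neighbors in each of the triangles $pp_1q_1$ and $qp_2q_2$, so it is adjacent to $u$. It then has at most one neighbor in each edge $p_iq_i$, so it is adjacent to $p$ and $q$.

Let $F=G[N(h)]$. We claim that any two non-adjacent vertices $v,v'$ of $F$ have a common neighbor in $F$. If not, then $v'\in[N(hv)]\setminus N(hv)$. Thus $N(hv)$ is not a class, and $v$ is high. By symmetry, so is $v'$. But $M(v')$ contains both $N(hv)$ and a class through $v$ and $v'$. These are disjoint sets of size greater than $1$, contradicting $d(v')>3$.

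So $F$ is connected and maximal triangle-free. It contains $u,p,q$, so it is not complete bipartite, and hence not bipartite. We show that any two incident edges $wv,wv'$ of $F$ have the same color.

Suppose first that some $t\in V(F)$ is adjacent to exactly one of $v,v'$, say to $v$. A common neighbor $s$ of $t$ and $v'$ in $F$ gives a $5$-cycle $wvtsv'$, and Lemma~\ref{L:wheel} applies. Now suppose that $N_F(v)=N_F(v')$. Since $F$ is not bipartite, some $t\in V(F)$ is adjacent to neither $w$ nor $v$. Joining $t$ to $v$ and to $w$ by paths of length two gives a $5$-cycle through $wv$. Replacing $v$ by $v'$ gives one through $wv'$. The two cycles share an edge, so Lemma~\ref{L:wheel} applies again.

Hence all edges of $F$ have one color $I$. By the maximality of $G$, each vertex of $M(h)$ is a common neighbor of the ends of an edge of $F$, and so lies in $I$. Thus $G-I\subseteq F$ is triangle-free.
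\end{proof}

\section{Proof of Proposition~\ref{P:F5}}\label{S:F5}

Let $\HH$ be as in the proposition, and let $V=V(\HH)$. We return to ordinary counting. The \textbf{apex} of a copy of $K_4^{3-}$ is the vertex in all three of its edges. Since $\HH$ is $F_5$-free,
\begin{equation}\label{E:apex}
\text{any three edges $xyp$, $xyq$, $pqw$ of $\HH$ form a $K_4^{3-}$ with apex $w\in\{x,y\}$.}
\end{equation}

\subsection{Exceptional vertices}

Let $t(v)$ be the number of pairs of codegree $1$ in $L_\HH(v)$. Let $X$ consist of the $j=\lceil\sqrt n\,\rceil$ vertices with the largest $t(v)$, and put $Y=V\setminus X$. Let $\HH^*$ consist of the edges that have at most one vertex in $X$ and lie in no $K_4^{3-}$ of $\HH$ with apex in $Y$.

\begin{lemma}\label{L:clean}
For every $v\in V$, the graph $L_{\HH^*}(v)[Y]$ has more than $\frac2{25}|Y|^2$ edges.
\end{lemma}

\begin{proof}
Since $\delta(\HH)>jn$, some edge lies in $Y$. By~\eqref{E:apex}, the links of any two of its vertices share at most $n$ pairs. So its three links cover more than $0.24n^2$ pairs. The pairs counted by $\sum_{u\in X}t(u)$ are distinct and lie in none of these links. Thus that sum is at most $0.26n^2$, and $t(v)\le0.26n^{3/2}$ for all $v\in Y$.

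In a copy $\{abc,abd,acd\}$ of $K_4^{3-}$, either $bc,bd,cd$ all have codegree $1$, or $bcd\in\HH$ and all six pairs have codegree $2$. So if $e$ is an edge of the copy and $v\in e$, then either $e$ contains a pair $vw$ of codegree at most $2$, or $v$ is the apex and $e\setminus\{v\}$ has codegree $1$. For a fixed $v$, these alternatives account for at most $2n$ and $t(v)$ edges, respectively.

Next, every codegree is less than $0.44n$. Otherwise take $pq$ of codegree at least $0.44n$ and $v\in N_\HH(pq)\cap Y$. More than $0.08n^2$ edges at $v$ lie in no $K_4^{3-}$. They give a triangle-free subgraph of $L_\HH(v)$, which avoids $N_\HH(pq)$ by~\eqref{E:apex}. This contradicts Mantel's theorem, as $0.56^2/4<0.08$.

Consequently, for every $v\in V$,
\[
|L_{\HH^*}(v)[Y]|>0.08n^2+0.6n^{3/2}-2n-0.26n^{3/2}-0.44jn\ge0.08(n-j)^2,
\]
where the last step uses $j\le\sqrt n+1$ and $\sqrt n\ge40$.
\end{proof}

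\subsection{Links of exceptional vertices}

\begin{lemma}\label{L:link}
For every $u\in X$, the graph $L=L_\HH(u)[Y]$ is triangle-free.
\end{lemma}

\begin{proof}
Let $\HH'$ consist of the edges of $\HH^*$ inside $Y$. Write $L'(v)$ for its links, and let $G=(\partial\HH)[Y]$. No edge of $\HH'$ lies in a $K_4^{3-}$ of $\HH$. So $(\HH',G)$ is dense, by~\eqref{E:apex} and Lemma~\ref{L:clean}. In this proof we use units in which $|Y|=5$, and weight sums over vertices, pairs and triples accordingly. Then $|L|>2$, and $|L'(v)|>2$ for all $v\in Y$.

Call a vertex \textbf{active} if it is not isolated in $L$. Call a pair \textbf{blocked} if its ends have a common neighbor in $L$. By~\eqref{E:apex},
\begin{enumerate}[label=(\alph*)]
\item no blocked pair lies in $\partial\HH'$, and
\item $L\cap L'(v)=\emptyset$ for every active $v$.
\end{enumerate}

Suppose that $L$ contains a triangle. Then $L$ and the $\HH'$-links of the three vertices of the triangle are pairwise disjoint subgraphs of $G$. So $|G|>8$, and $G$ is $3$-partite by Proposition~\ref{P:K4}. Let its parts $A,B,C$ have sizes $a,b,c$. Then $ab,bc,ca>2$. In particular $a(5-a)>4$, so $a>1$, and likewise $b,c>1$. Let $A',B',C'$ be the sets of active vertices in the three parts, with sizes $a',b',c'>0$. Every statement about the parts below also holds after permuting them.

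If $x\in A$ has an $L$-neighbor $z\in C$, then $L'(z)$ avoids $N_L(x)$ by (a). Therefore
\begin{equation}\label{E:mixed}
|N_L(x)\cap B|<b-2/a.
\end{equation}
So a vertex of $A$ with $L$-neighbors in both other parts has $L$-degree less than $5-a-4/a\le1$.

We deduce that
\begin{equation}\label{E:active}
c'>c-1.
\end{equation}
Indeed, assume $a\ge b$. Every vertex of $C$ then has $L$-degree at most $a$. For $z\in C'$, property (b) gives $4<|L|+|L'(z)|\le a(b+c')$, whereas $a(b+c-1)=a(4-a)\le4$.

Let $Q$ be the set of blocked pairs with ends in different parts.

\begin{claim}\label{C:blocked}
$|Q|<(b-1)(c-1)$.
\end{claim}

\begin{proof}
Put $T=L\cap Q$, and let $R$ be the graph of pairs between different parts that lie in neither $L$ nor $Q$. By (a) and (b), $L'(v)\subseteq R$ for every active $v$.

Let $x\in A$ have an $L$-neighbor in $C$. If $yz\in L'(x)$ with $y\in B$, then either $xy\in R$, or $xy\in L$ and $z\notin C'$. By~\eqref{E:mixed} and~\eqref{E:active},
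\begin{equation}\label{E:R}
2<|L'(x)|\le c\,|N_R(x)\cap B|+b-2/a.
\end{equation}
For $z\in C'$, the set $N_T(z)$ spans no edge of $R$ and is avoided by $L'(z)$. Hence
\[
|R[A,B]|>2+\sum_{v\in N_T(z)}d_{R[A,B]}(v).
\]
Average this over $z\in C'$, use $c'\le c$, and add the two analogous inequalities. By~\eqref{E:R}, a pair $xz\in T$ with $x\in A$ and $z\in C$ appears on the right with coefficient at least
\[
\frac{2-b+2/a}{c^2}+\frac{2-b+2/c}{a^2}=\frac{(S-3)(S^2-2P)+2S}{P^2},\qquad\text{where }S=a+c,\ P=ac.
\]
This is at least $1$. To see this, note that $2<P\le S^2/4$ and $2\sqrt2<S<4$. The numerator minus the denominator is concave in $P$. Its values at $P=2$ and $P=S^2/4$ are
\[
(S-2)(S^2-S-4)>0\qquad\text{and}\qquad\tfrac1{16}S(4-S)(S^2-4S+8)>0.
\]
It follows that $|R|>6+|T|$. Since $ab+bc+ca=|R|+|L|+|Q|-|T|$, we get
\[
|Q|<ab+bc+ca-8=(b-1)(c-1)-(a-2)^2.\qedhere
\]
\end{proof}

Now label the parts so that $c'\le\min\{a',b'\}$ and $a\ge b$. Give $(x,y,z)\in A'\times B'\times C'$ the weight
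\[
w(x,y,z)=\frac{\mathbf 1_L(xy)}{c'}+\frac{\mathbf 1_L(xz)}{b'}+\frac{\mathbf 1_L(yz)}{a'}.
\]
The total weight is $|L|$. Whenever two pairs of a triple lie in $L$, the third is blocked. So
\[
w(x,y,z)\le\frac1{c'}+\frac{\mathbf 1_Q(yz)}{b'}+\frac{\mathbf 1_Q(xz)}{a'}+\frac{\mathbf 1_Q(xy)}{c'}.
\]
By (b), triples of positive weight are not edges of $\HH'$, so they have total size at most $c'(ab-2)$. Summing over them gives
\[
|L|\le ab-2+\frac{a'}{b'}|Q[B,C]|+\frac{b'}{a'}|Q[A,C]|+|Q[A,B]|.
\]
By~\eqref{E:active} and $a\ge b$, each of the three coefficients is at most $a/(b-1)$. Claim~\ref{C:blocked} now gives $|L|<ab-2+a(c-1)=a(4-a)-2\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:F5}]
We first check that $(\HH^*,\partial\HH)$ is admissible. If not, there are edges $xyp,xyq\in\HH^*$ and $pqw\in\HH$. By~\eqref{E:apex} they form a $K_4^{3-}$, say with apex $x$. The definition of $\HH^*$ forces $x\in X$ and $y,p,q\in Y$. Then $ypq$ is a triangle in $L_\HH(x)[Y]$, contrary to Lemma~\ref{L:link}.

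Now replace each vertex of $Y$ by $m$ copies and leave $X$ unchanged. By Lemma~\ref{L:clean}, the resulting pair is dense when $m$ is large. So $\partial\HH$ is $K_4$-free by Proposition~\ref{P:K4}, and $\HH$ contains no $K_4^{3-}$.
\end{proof}

\section{Concluding remarks}\label{S:end}

The chromatic threshold of $F_5$ is usually defined for colorings with no monochromatic edge (see~\cite{GW26} for recent work on this notion). With degrees normalized by $\binom n2$, Balogh--Butterfield--Hu--Lenz--Mubayi~\cite{BBHLM16} placed it between $6/49$ and $(\sqrt{41}-5)/8\approx0.175$. A $\cone_4$-colorable $3$-graph has such a coloring with two colors. So Theorem~\ref{T:F5} lowers the upper bound to $4/25=0.16$.

By Theorem~\ref{T:F5}, minimum degree $(2/25+\varepsilon)n^2$ forces the shadow of a large $F_5$-free $3$-graph to be $K_4$-free. This was proved with $1/12$ in place of $2/25$ in~\cite[Proposition~3.1]{LRW24}. The October 2024 version of that paper also states that $1/12$ is optimal. However, the example given there contains $F_5$: in its notation, take the edges $\{4,z_2,y_1\}$, $\{4,z_2,y_3\}$ and $\{y_1,y_2,y_3\}$ with $y_i\in Y_i$ and $z_2\in Z_2$. Their main theorems do not depend on this example.

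A variant of it shows that $2/25$ is the right constant. Start with a complete $3$-partite $3$-graph with parts $A$, $B_1\cup B_2$ and $C$, where $|A|=2t$ and $|B_1|=|B_2|=|C|=t$. Add vertices $u_1,\dots,u_4$ with links $A\times B_1$, $A\times B_2$, $A\times C$ and $(B_1\cup B_2)\times C$. For each pair $ij$, add a vertex $w_{ij}$ with the link just given to some $u_k$, $k\ne i,j$, and add the edge $u_iu_jw_{ij}$. This $3$-graph is cancellative, has $5t+10$ vertices and minimum degree at least $2t^2$, and its shadow contains $K_4$.

We have not determined whether the lower-order term in Theorem~\ref{T:F5} is needed.

\begin{problem}
For large $n$, is every $n$-vertex $F_5$-free $3$-graph with $\delta(\HH)>2n^2/25$ cancellative?
\end{problem}

\end{document}
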